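\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\M}{\mathcal M}
\newcommand{\Cone}{\mathcal C}
\newcommand{\ov}{\overline}

\begin{document}

\title{\bf A short proof of the gradient stability of the
Caffarelli-Kohn-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Caffarelli-Kohn-Nirenberg inequality
\[
 \big\||x|^{-a}\nabla U\big\|_{L^p(\R^n)}\ge S(p,a,b)\,\big\||x|^{-b}U\big\|_{L^q(\R^n)}
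\]
with $1<p<n$, $0<a<\frac{n-p}{p}$ and $a\le b<a+1$. We give a short proof of its
gradient stability with the optimal exponent $\max\{2,p\}$, a theorem due to Zhou and
Zou and to Deng and Tian. The proof uses no concentration-compactness, no spectral
analysis and no earlier stability theorem. One argument covers all $p$ and both cases
$a<b$ and $a=b$.

The main observation is that the angular derivatives in the energy can be multiplied by
an arbitrarily large number, at the price of a constant factor in the deficit. After
this step, a one-dimensional transport and the Sobolev-Poincar\'e inequality on the
sphere are sufficient.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Overview of this paper}\label{sec1.1}
This paper reproves the gradient stability of the Caffarelli-Kohn-Nirenberg inequality
by elementary means. Only two outside results are needed for the main theorem: the value
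of the sharp constant when $a=0$, and the $L^1$ Sobolev-Poincar\'e inequality on $\Sph$.
Subsection \ref{sec1.2} recalls what is known and contains the statements. Subsection
\ref{sec1.3} explains the method and names the sources of the ideas that we borrow.

\subsection{About the Caffarelli-Kohn-Nirenberg inequality}\label{sec1.2}
Let the parameters satisfy
\begin{equation}\label{par}
 1<p<n,\qquad a<\frac{n-p}{p},\qquad a\le b<a+1,\qquad q=\frac{np}{n-p(1+a-b)},
\end{equation}
and let $D_a^p(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm
$\||x|^{-a}\nabla U\|_{L^p}$. Caffarelli, Kohn and Nirenberg \cite{CKN} proved that
\begin{equation}\label{ckn}
 \big\||x|^{-a}\nabla U\big\|_{L^p}\ge S(p,a,b)\,\big\||x|^{-b}U\big\|_{L^q},
 \qquad U\in D_a^p(\R^n),
\end{equation}
with a positive best constant $S(p,a,b)$. We put
\begin{equation}\label{Nk}
 N=\frac{n}{1+a-b}\ge n,\qquad k=\frac{N-p}{n-p-ap},\qquad p'=\frac p{p-1},
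\end{equation}
so that $q=\frac{Np}{N-p}$, and we define
\[
 \M_{p,a,b}=\Big\{A\big(1+B|x|^{p'/k}\big)^{1-N/p}\ \Big|\ A\in\R,\ B>0\Big\}.
\]
For $a\ge0$ these functions give equality in \eqref{ckn}. This is due to Aubin
\cite{Aub} and Talenti \cite{Tal} when $a=b=0$, and to Horiuchi \cite{Hor} and Ghoussoub
and Yuan \cite{GY} in the weighted cases; see also Lam and Lu \cite{LL}. When $a\ge0$ and
$(a,b)\ne(0,0)$ there are no other extremals.

The stability problem goes back to Brezis and Lieb \cite{BL}. For $p=2$ it was solved by
Bianchi and Egnell \cite{BE} without weights, and in \cite{WaWi,WeWu,FP} with weights.
For $p\ne2$ and $a=b=0$, the estimates of \cite{CFMP,FN,Neu} were followed by the theorem
of Figalli and Zhang \cite{FZ}, which has the optimal exponent $\max\{2,p\}$. Deng and
Tian carried the method of \cite{FZ} over to radial functions \cite{DT1} and to the case
$a=0<b$ \cite{DT2}.

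Zhou and Zou \cite[Theorems 1.2 and 1.3]{ZZ} then treated $a>0$ by reducing it to
\cite{DT2} and \cite{FZ}. They obtained the exponent $\max\{2,p\}$ for $a<b$. For $a=b$
they obtained $\max\{4,2p\}$ in general and $\max\{2,p\}$ for even functions. Deng and
Tian \cite{DT3} reached $\max\{2,p\}$ in both cases by running the scheme of \cite{FZ}
with weights. Each of these proofs thus rests on concentration-compactness, on the
nondegeneracy of a linearized $p$-Laplace operator, on compact embeddings of weighted
spaces, and on fine pointwise expansions. The recent effective proof for $a=b=0$ in
\cite{ZZ2} also goes through spectral analysis. Our aim is to prove the following theorem
without these tools.

\begin{theorem}\label{thm1}
Let \eqref{par} hold with $a>0$. There is $K=K(n,p,a,b)>0$ such that every nonzero
$U\in D_a^p(\R^n)$ satisfies
\begin{equation}\label{sta}
 \frac{\||x|^{-a}\nabla U\|_{L^p}}{\||x|^{-b}U\|_{L^q}}-S(p,a,b)
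 \ge K\inf_{v\in\M_{p,a,b}}
 \left(\frac{\||x|^{-a}(\nabla U-\nabla v)\|_{L^p}}{\||x|^{-a}\nabla U\|_{L^p}}
 \right)^{\max\{2,p\}}.
\end{equation}
The exponent $\max\{2,p\}$ cannot be lowered.
\end{theorem}

\begin{remark}
The infimum in \eqref{sta} is at most $1$, because $0\in\M_{p,a,b}$. Hence Theorem
\ref{thm1} contains both \cite[Theorem 1.2]{ZZ} and \cite[Theorem 1.3]{ZZ}. The constant
$K$ can be computed by following the proof, although we do not try to optimize it.
\end{remark}

The sign of $a$ is used only through the fact that the best constant is known at a
smaller value of $a$. What we actually prove is the next statement.

\begin{theorem}\label{thm2}
Let \eqref{par} hold. Suppose that, for some $a_0<a$ and $b_0=a_0+b-a$, the functions of
$\M_{p,a_0,b_0}$ give equality in \eqref{ckn} with parameters $(a_0,b_0)$. Then the
conclusions of Theorem \ref{thm1} hold for $(a,b)$, with $K=K(n,p,a,b,a_0)$.
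\end{theorem}

In a recent preprint, Fan, Li and Zhang \cite[Theorem 1.1]{FLZ} show that, under
\eqref{par} with $a<b$, the functions of $\M_{p,a,b}$ give equality in \eqref{ckn} if and
only if $k^2\ge\frac{N-1}{n-1}$. Their result and Theorem \ref{thm2} yield stability in
the whole interior of this symmetry region.

\begin{corollary}\label{cor}
The conclusions of Theorem \ref{thm1} hold whenever \eqref{par} is satisfied, $a<b$ and
$k^2>\frac{N-1}{n-1}$.
\end{corollary}

\begin{remark}
Corollary \ref{cor} includes the case $a=0<b$ of \cite{DT2}. For $p=2$ it is known
\cite{WeWu}; for $p\ne2$ and $a<0$ we have not found it in the literature. It is the only
statement here that depends on \cite{FLZ}. Our method does not reach the boundary of the
symmetry region. In particular it does not reprove the unweighted theorem of \cite{FZ}.
\end{remark}

\subsection{About the proof}\label{sec1.3}
Horiuchi's change of variables \cite{Hor}, in the form used by Dolbeault, Esteban and
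Loss \cite{DEL}, turns \eqref{ckn} into a Sobolev inequality in dimension $N$ whose
angular derivatives carry the coefficient $k$. The usual step, taken in \cite{Hor,LL,ZZ},
is to lower $k$ to the value $k_0$ belonging to $a=0$. We move in the opposite direction.
Since the inequality holds at $k_0<k$, the deficit at $k$ controls the deficit at
\emph{every} larger coefficient $L$ (Lemma \ref{lemL}). For large $L$, a non-sharp
inequality on each sphere (Lemma \ref{lemS}) is enough to run the transport argument of
Cordero-Erausquin, Nazaret and Villani \cite{CNV} with a map that moves only the radius.
The remainder in that argument shows that the function is almost radial. A
one-dimensional Hardy inequality then shows that it is almost an extremal.

All these errors are measured in the Hellinger distance, the $L^2$ distance between
$(q/2)$-th powers. Its square is controlled linearly by the deficit, and an exact identity
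converts this control into the gradient estimate.

Several of the ingredients have precedents. Transporting the marginal in one variable is
the first step of Knothe's construction \cite{Kno}. Radial transport was applied to
stability by Cianchi, Fusco, Maggi and Pratelli \cite{CFMP}, with a non-optimal exponent,
and it appears again in \cite{ZZ2}. Passing from a distance between functions to a
distance between gradients by convexity is Neumayer's idea \cite{Neu}; she uses the $L^q$
distance, which loses in the exponent. The Hellinger distance is the natural remainder in
H\"older's inequality \cite{Ald}. The treatment of sign-changing functions is standard,
see \cite{CFMP,DEFFL}. To our knowledge, the enlargement of the angular coefficient and
its combination with Lemma \ref{lemS} are new.

\vspace{10pt}
\noindent\textbf{Organization of this paper.} Subsection \ref{sec2.1} contains the change
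of variables and the enlargement of the angular coefficient. The transport argument
occupies Subsection \ref{sec2.2}, and the Hellinger estimate is obtained in Subsection
\ref{sec2.3}. Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor} are proved in
Subsection \ref{sec2.4}.

\vspace{10pt}
\noindent\textbf{Notations.} The letters $c$ and $C$ stand for positive constants that
depend only on $n,p,a,b,a_0$, and $X\approx Y$ means $cY\le X\le CY$. For $s\ge1$, $s'$ is
the conjugate exponent. We write $\sigma$ for the uniform probability measure on $\Sph$
and $\ov\varphi=\int\varphi\,d\sigma$. For $s>1$ and vectors or numbers $x,y$, let
\[
 B_s(x,y)=|x|^s-|y|^s-s|y|^{s-2}y\cdot(x-y).
\]
We use the well-known comparisons
\begin{equation}\label{breg}
 B_s(x,y)\approx(|x|+|y|)^{s-2}|x-y|^2\approx
 \big||x|^{\frac s2-1}x-|y|^{\frac s2-1}y\big|^2,
\end{equation}
whose constants depend only on $s$. (The three expressions are homogeneous of degree $s$.
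On $|x|+|y|=1$ they are continuous, positive off the diagonal, and comparable to
$|x-y|^2$ near it.) For a positive function $\varphi$ on $\Sph$ and a number $m>0$,
expanding the definition gives
\begin{equation}\label{mean}
 \int B_s(\varphi,m)\,d\sigma
 =\ov{\varphi^s}-\ov\varphi^{\,s}+B_s(\ov\varphi,m)
 \ge\ov{\varphi^s}-\ov\varphi^{\,s},
\end{equation}
with equality if $m=\ov\varphi$.

\section{Stability of the Caffarelli-Kohn-Nirenberg inequality}\label{sec2}
Throughout this section the hypotheses of Theorem \ref{thm2} are in force.

\subsection{The transformation and the angular coefficient}\label{sec2.1}
On $\Cone=(0,\infty)\times\Sph$ let $d\mu=r^{N-1}dr\,d\sigma$, and write $\|\cdot\|_q$
for the norm of $L^q(\mu)$. For $\ell>0$ set
\[
 \nabla_\ell u=\Big(\partial_ru,\ \frac\ell r\nabla_\theta u\Big),\qquad
 E_\ell(u)=\int_{\Cone}|\nabla_\ell u|^p\,d\mu .
\]
We omit $\ell$ when $u$ is radial. The norms $E_\ell^{1/p}$ are all equivalent; let $D$
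be the corresponding completion of $C_c^\infty(\Cone)$.

Put $u(r,\theta)=U(r^k\theta)$. Since $k(n-p-ap)=N-p$ and $k(n-bq)=N$, polar coordinates
give
\begin{equation}\label{cov}
 \int_{\R^n}\frac{|\nabla U|^p}{|x|^{ap}}\,dx=|\Sph|\,k^{1-p}E_k(u),\qquad
 \int_{\R^n}\frac{|U|^q}{|x|^{bq}}\,dx=|\Sph|\,k\,\|u\|_q^q .
\end{equation}
As $n-p-ap>0$, the space $C_c^\infty(\R^n\setminus\{0\})$ is dense in $D_a^p(\R^n)$, so
$D_a^p(\R^n)$ is identified with $D$. The family $\M_{p,a,b}$ becomes the set of
multiples of
\[
 V_\lambda(r)=\lambda^{\frac{N-p}p}V(\lambda r),\quad\lambda>0,
 \qquad\text{where}\quad V(r)=(1+r^{p'})^{-\frac{N-p}p}.
\]
The dilations $u\mapsto\lambda^{(N-p)/p}u(\lambda r,\theta)$ preserve $E_\ell$ and
$\|\cdot\|_q$. With $\kappa=\frac{N-p}{p-1}$, differentiation shows that
\begin{equation}\label{V}
 V^q=(1+r^{p'})^{-N},\quad |V'|^p=\kappa^pr^{p'}V^q,\quad
 -r^{1-N}\big(r^{N-1}|V'|^{p-2}V'\big)'=N\kappa^{p-1}V^{q-1}.
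\end{equation}
In particular,
\begin{equation}\label{EV}
 E(V)=\kappa^p\int r^{p'}V^q\,d\mu=N\kappa^{p-1}\int V^q\,d\mu .
\end{equation}

The pair $(a_0,b_0)$ has the same $N$ and $q$ as $(a,b)$, and its coefficient is
$k_0=\frac{N-p}{n-p-a_0p}<k$. Because $E_\ell$ increases with $\ell$, the hypothesis of
Theorem \ref{thm2} says that
\begin{equation}\label{H}
 E_\ell(u)\ge E(V)\,\frac{\|u\|_q^p}{\|V\|_q^p}
 \qquad\text{for all }u\in D\text{ and }\ell\ge k_0 .
\end{equation}
Thus $S(p,a,b)$ is attained on $\M_{p,a,b}$. We call $u\in D$ \emph{normalized} if
$\|u\|_q=\|V\|_q$, and we then write
\[
 \delta_\ell(u)=E_\ell(u)-E(V).
\]
The following lemma is the only place where the strict inequality $k>k_0$ is used.

\begin{lemma}\label{lemL}
For every $L\ge k$ and every normalized $u\in D$,
\[
 \delta_L(u)\le C_L\,\delta_k(u),\qquad\text{where}\quad
 C_L=\frac{L-k_0}{k-k_0}\Big(\frac L{k_0}\Big)^{1+|p-2|}.
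\]
\end{lemma}

\begin{proof}
Fix $x,y\ge0$, not both zero. The derivative of $\ell\mapsto(x^2+\ell^2y^2)^{p/2}$ is
$p\ell y^2(x^2+\ell^2y^2)^{p/2-1}$, and on $[k_0,L]$ it varies by at most the factor
$(L/k_0)^{1+|p-2|}$. Therefore $E_L(u)-E_{k_0}(u)\le C_L\big(E_k(u)-E_{k_0}(u)\big)$.
Since $C_L\ge1$ and $\delta_{k_0}(u)\ge0$ by \eqref{H}, we get
$\delta_L\le\delta_{k_0}+C_L(\delta_k-\delta_{k_0})\le C_L\delta_k$.
\end{proof}

\subsection{Estimates by radial transport}\label{sec2.2}
We begin with an inequality on the sphere. A continuous function on $\Sph$ has exactly
one median, since $\Sph$ is connected, and the median depends continuously on the
function in the uniform norm. The classical Sobolev-Poincar\'e inequality (see for
instance \cite{Heb}) states that
\begin{equation}\label{SP}
 \|Z\|_{L^s(\sigma)}\le C\int|\nabla_\theta Z|\,d\sigma,\qquad 1\le s\le(n-1)',
\end{equation}
for Lipschitz functions $Z$ with median zero. For $n=2$ the value $s=\infty$ is allowed.
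(The version with median zero follows from the version for $Z-\ov Z$, because
$|\ov Z|\le2\|Z-\ov Z\|_{L^1(\sigma)}$.)

\begin{lemma}\label{lemS}
For every $C_1>0$ there is $L_1=L_1(n,N,C_1)$ with the following property. Let $W$ be a
positive Lipschitz function on $\Sph$ with median $m$, and put
\[
 \eta=\frac{|W-m|}{W+m},\quad F=\int W^{N'}d\sigma,\quad
 G=\int\eta\,|\nabla_\theta W|\,d\sigma,\quad
 \Theta=\int(W+m)^{N'}\eta^2\,d\sigma .
\]
Then $\Theta\le9F$ and
\begin{equation}\label{sph}
 \big(F\,\ov W\big)^{1/N}\big(\ov W+L_1G\big)^{1/N'}\ge F+C_1\Theta .
\end{equation}
\end{lemma}

\begin{proof}
We have $m\le2\ov W\le 2F^{1/N'}$ and $N'\le2$. Hence $\Theta\le3^{N'}F\le9F$. By
\eqref{mean} and \eqref{breg},
\[
 \ov W^{\,N'}\ge F-C\Theta .
\]
The function $Z=\frac{(W-m)|W-m|}{W+m}$ has median zero, $|Z|=(W+m)\eta^2$ and
$|\nabla_\theta Z|\le3\eta|\nabla_\theta W|$. Note that $N'-1=\frac1{N-1}$ and
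$(N-1)'\le(n-1)'$. H\"older's inequality and \eqref{SP} give
\[
 \Theta=\int(W+m)^{\frac1{N-1}}|Z|\,d\sigma
 \le(3\ov W)^{\frac1{N-1}}\|Z\|_{L^{(N-1)'}(\sigma)}
 \le C\,\ov W^{\frac1{N-1}}G .
\]
So, if $L_1$ is large enough,
\[
 \ov W^{\frac1{N-1}}\big(\ov W+L_1G\big)\ge F+(2C_1+9C_1^2)\Theta
 \ge F\Big(1+C_1\frac\Theta F\Big)^2\ge F\Big(1+C_1\frac\Theta F\Big)^{N'}.
\]
Multiplying by $F^{1/(N-1)}$ and taking the power $1/N'$, we obtain \eqref{sph}.
\end{proof}

Let us call a function $u$ on $\Cone$ \emph{admissible} if it is locally Lipschitz, has
finite energy, and $u/V$ lies between two positive constants. Such a function belongs to
$D$: it can be cut off near $0$ and $\infty$, since $\int r^{-p}V^pd\mu<\infty$. For a
normalized admissible $u$, put $F(r)=\int u(r,\theta)^qd\sigma$ and define $T=T(r)$ by
\[
 \int_0^{T(r)}V(s)^qs^{N-1}ds=\int_0^rF(s)s^{N-1}ds .
\]
Then $T$ is an increasing $C^1$ diffeomorphism of $(0,\infty)$, the ratio $T(r)/r$ lies
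between two positive constants, and
\begin{equation}\label{MA}
 T'\,(T/r)^{N-1}=F\,(1+T^{p'})^N .
\end{equation}

\begin{proposition}\label{propT}
There is a constant $L\ge k$ such that every normalized admissible $u$ satisfies
\begin{equation}\label{ang}
 \int_{\Cone}\big(u^q-\ov u^{\,q}\big)\,d\mu\le C\,\delta_L(u).
\end{equation}
If in addition $u$ is radial and $\alpha=rT'/T$, then
\begin{equation}\label{rad}
 \int_0^\infty\min\big\{1,(\alpha^{-1}-1)^2\big\}\,F\,r^{N-1}dr\le C\,\delta(u).
\end{equation}
\end{proposition}

\begin{proof}
Choose $C_1=C_1(p)\ge1$ with $(1+t)^{p'/2}\le1+C_1t$ on $[0,1]$. Take $L_1$ from Lemma
\ref{lemS} and let $L=\max\{k,(N-1)L_1\}$. Put
\[
 \beta=1+\frac q{p'}=\frac q{N'}=\frac{p(N-1)}{N-p},\qquad W=u^\beta,\qquad
 c_0=(p-1)\kappa^p=(N-p)\kappa^{p-1}.
\]
On each sphere $\{r\}\times\Sph$ define $m,\eta,G,\Theta$ as in Lemma \ref{lemS}. The two
definitions of $F$ agree, because $W^{N'}=u^q$.

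We apply Young's inequality $|\xi|^p\ge pX\cdot\xi-(p-1)|X|^{p'}$ in $\R^2$ to
\[
 \xi=\Big(\partial_ru,\ \frac Lr|\nabla_\theta u|\Big),\qquad
 X=\kappa^{p-1}u^{q/p'}\,T\,(-1,\ \eta).
\]
The result is
\[
 \frac{|\nabla_Lu|^p}{c_0}\ge\frac T{N-1}\Big(-\partial_rW+\frac Lr\eta|\nabla_\theta W|\Big)
 -T^{p'}u^q(1+C_1\eta^2).
\]
All terms are $\mu$-integrable, since $\int T^{p'}u^qd\mu=\int r^{p'}V^qd\mu<\infty$. We
integrate over $\Cone$ and integrate by parts in $r$. There are no boundary terms:
$T\,\ov Wr^{N-1}$ is at most a multiple of $r^N(1+r^{p'})^{1-N}$, which tends to zero at
both ends because $p<N$. Using $\int u^q\eta^2d\sigma\le\Theta$, we arrive at
\begin{equation}\label{young}
 \frac{E_L(u)}{c_0}\ge\int_0^\infty\Big[\,Q-T^{p'}(F+C_1\Theta)\Big]r^{N-1}dr,
 \qquad Q=\frac{T'\,\ov W}{N-1}+\frac Tr\big(\ov W+L_1G\big).
\end{equation}
The arithmetic-geometric mean inequality with weights $\frac1N$ and $\frac1{N'}$,
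followed by \eqref{MA} and \eqref{sph}, gives
\begin{equation}\label{amgm}
 Q\ge N'\big(T'\,\ov W\big)^{1/N}\Big(\frac Tr\big(\ov W+L_1G\big)\Big)^{1/N'}
 \ge N'(1+T^{p'})(F+C_1\Theta).
\end{equation}
So the bracket in \eqref{young} is at least $\big[N'(1+T^{p'})-T^{p'}\big]F+\Theta$. By
the definition of $T$ and \eqref{EV},
\begin{equation}\label{main}
 c_0\int_0^\infty\big[N'(1+T^{p'})-T^{p'}\big]F\,r^{N-1}dr
 =\frac{c_0}{N-1}\int\big(N+r^{p'}\big)V^qd\mu=E(V).
\end{equation}
Hence $\delta_L(u)\ge c_0\int_0^\infty\Theta\,r^{N-1}dr$. Finally, with $m_0=m^{1/\beta}$,
\eqref{breg} and \eqref{mean} yield
\[
 \Theta\approx\int\big(u^{q/2}-m_0^{q/2}\big)^2d\sigma
 \approx\int B_q(u,m_0)\,d\sigma\ge F-\ov u^{\,q}.
\]
This proves \eqref{ang}.

If $u$ is radial, then $G=\Theta=0$ and $\ov W=F^{1/N'}$. By \eqref{MA}, the estimate
\eqref{amgm} can be replaced by the identity
\[
 Q=N'(1+T^{p'})\,F\,\big(1+\psi(\alpha)\big),\qquad
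 \psi(\alpha)=\frac{\alpha^{1/N'}}N+\frac{\alpha^{-1/N}}{N'}-1 .
\]
Since $\psi(1)=0$ and $\psi'(\alpha)=\frac{N-1}{N^2}\alpha^{-1-1/N}(\alpha-1)$, we have
$\psi(\alpha)\ge c\min\{1,(\alpha^{-1}-1)^2\}$. Now \eqref{rad} follows from
\eqref{young} and \eqref{main}.
\end{proof}

\subsection{Stability in the Hellinger distance}\label{sec2.3}
For $u,v\in L^q(\mu)$ define
\[
 d(u,v)=\big\||u|^{\frac q2-1}u-|v|^{\frac q2-1}v\big\|_{L^2(\mu)} .
\]
This is a dilation-invariant metric, it is continuous on $L^q(\mu)\times L^q(\mu)$, and
$d(u,v)^2\approx\int B_q(u,v)\,d\mu$ by \eqref{breg}. We first treat monotone radial
functions.

\begin{lemma}\label{lemR}
If $w$ is normalized, admissible, radial and nonincreasing, then
\[
 \inf_{\lambda>0}d(w,V_\lambda)^2\le C\,\delta(w).
\]
\end{lemma}

\begin{proof}
Let $T$ be the map associated with $w$, and set
\[
 f(t)=e^{Nt}w(e^t)^q,\qquad g(\tau)=e^{N\tau}(1+e^{p'\tau})^{-N},\qquad
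 h(\tau)=\log T^{-1}(e^\tau).
\]
Then $f(h)h'=g$ and $d(w,V)^2=\int_\R(\sqrt f-\sqrt g)^2dt$. A dilation of $w$ adds a
constant to $h$, so we may assume $h(0)=0$. Put $z(\tau)=h(\tau)-\tau$. As
$h'(\tau)=1/\alpha(e^{h(\tau)})$, the estimate \eqref{rad} becomes
\[
 \int_\R g\,\min\{1,z'^2\}\,d\tau\le C\delta(w).
\]
Let $\varepsilon$ be any positive upper bound for this integral. It suffices to show that
$d(w,V)^2\le C\varepsilon$. We use the following properties of $g$: it is log-concave,
$|(\log g)'|\le C$, and
\begin{equation}\label{tail}
 \int_\tau^\infty g\approx g(\tau)\quad(\tau\ge0),\qquad
 \int_{-\infty}^\tau g\approx g(\tau)\quad(\tau\le0).
\end{equation}

\emph{Step 1: a bound for $h'$.} Since $w$ is nonincreasing, $f'\le Nf$ almost
everywhere, and so $(g/h')'=(f\circ h)'\le Ng$. Suppose that $h'(\tau_0)\ge4$. If
$\rho=\rho(N,p)>0$ is small, then for $\tau\in[\tau_0,\tau_0+\rho]$
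\[
 \frac{g(\tau)}{h'(\tau)}\le\frac{g(\tau_0)}4+N\int_{\tau_0}^\tau g\le\frac{g(\tau)}2 .
\]
Thus $z'\ge1$ on this interval, and
$\varepsilon\ge\int_{\tau_0}^{\tau_0+\rho}g\ge c\,g(\tau_0)$. Consequently there is a
constant $M_1$ such that $h'<4$ wherever $g\ge M_1\varepsilon$.

\emph{Step 2: a bound for $z$.} Let $M\ge M_1$ be a constant, to be fixed shortly. If
$M\varepsilon\ge g(0)$, then $d(w,V)^2\le2\int g\le CM\varepsilon$ and we are done.
Otherwise $I=\{g\ge M\varepsilon\}$ is an interval $[\tau_-,\tau_+]$ containing $0$. On
$I$ we have $-1<z'<3$, so $\int_Igz'^2\le9\varepsilon$. Let
$\Gamma(\tau)=\int_\tau^\infty g$. For $0\le s\le\tau_+$, integration by parts and
\eqref{tail} give
\[
 \Gamma(s)z(s)^2+\int_0^sgz^2=2\int_0^s\Gamma zz'
 \le\frac12\int_0^sgz^2+C\int_0^sgz'^2 .
\]
The same argument applies on $[\tau_-,0]$. Hence
\[
 \sup_I\,gz^2+\int_Igz^2\le M_2\,\varepsilon,
\]
where $M_2$ does not depend on $M$. We fix $M=\max\{M_1,M_2\}$. Then $|z|\le1$ on $I$.

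\emph{Step 3: conclusion.} The substitution $t=h(\tau)$ and the bounds on $z$ and $z'$
give
\[
 \int_{h(I)}\big(\sqrt f-\sqrt g\big)^2dt
 =\int_I\Big(\sqrt{g(\tau)}-\sqrt{g(\tau+z)(1+z')}\Big)^2d\tau
 \le C\int_Ig\,(z^2+z'^2)\le C\varepsilon .
\]
Outside $h(I)$ we use $|z(\tau_\pm)|\le1$ and \eqref{tail}:
\[
 \int_{\R\setminus h(I)}(f+g)
 \le\int_{\R\setminus I}g+\int_{-\infty}^{\tau_-+1}g+\int_{\tau_+-1}^\infty g
 \le C\big(g(\tau_-)+g(\tau_+)\big)\le C\varepsilon .
\]
Adding the two estimates finishes the proof.
\end{proof}

\begin{proposition}\label{propH}
Every normalized $u\in D$ satisfies
\[
 \inf_{\pm,\ \lambda>0}d(u,\pm V_\lambda)^2\le C\,\delta_k(u).
\]
\end{proposition}

\begin{proof}
Write $\delta=\delta_k(u)$. The left-hand side is at most $4\|V\|_q^q$, so we may assume
that $\delta$ is smaller than a suitable constant.

Replacing $u$ by $-u$ if necessary, suppose that $t=\|u_-\|_q^q/\|u\|_q^q\le\frac12$.
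Applying \eqref{H} to $u_+$ and to $u_-$, we find
\[
 1+\frac\delta{E(V)}\ge t^{p/q}+(1-t)^{p/q}\ge1+(2^{1-p/q}-1)\,t .
\]
Hence $d(u,|u|)^2=4\|u_-\|_q^q\le C\delta$, and it remains to approximate $|u|$. Let
$\phi_j\in C_c^\infty(\Cone)$ tend to $u$ in $D$, and let $u_j$ be the normalized positive
multiple of $|\phi_j|+V/j$. Then $\delta_k(u_j)\to\delta$ and $d(u_j,|u|)\to0$. We may
therefore assume that $u$ is admissible and equals a multiple of $V$ outside a compact
subset of $\Cone$.

By \eqref{mean}, \eqref{ang} and Lemma \ref{lemL},
\begin{equation}\label{ubar}
 c\,d(u,\ov u)^2\le\int B_q(u,\ov u)\,d\mu
 =\|V\|_q^q-\|\ov u\|_q^q\le C\delta .
\end{equation}
Next, consider the nonincreasing radial function
\[
 w(r)=\int_r^\infty\!\!\int_{\Sph}|\partial_su(s,\theta)|\,d\sigma\,ds\ \ge\ \ov u(r).
\]
Jensen's inequality gives $E(w)\le E_k(u)=E(V)+\delta$. Moreover $w$ is bounded and
equals $u$ for large $r$, so it is admissible. From \eqref{H} and \eqref{ubar} we get
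\[
 \|V\|_q^q-C\delta\le\|\ov u\|_q^q\le\|w\|_q^q\le\|V\|_q^q+C\delta .
\]
Since $w\ge\ov u\ge0$, it follows that
$d(\ov u,w)^2\le\|w\|_q^q-\|\ov u\|_q^q\le C\delta$. It also follows that the normalized
function $\tilde w=\|V\|_q\,w/\|w\|_q$ satisfies $d(w,\tilde w)\le C\delta$ and
$\delta(\tilde w)\le C\delta$. Lemma \ref{lemR} gives
$\inf_\lambda d(\tilde w,V_\lambda)^2\le C\delta$. The triangle inequality along
$u,\ov u,w,\tilde w,V_\lambda$ completes the proof.
\end{proof}

\subsection{Stability in the gradient norm}\label{sec2.4}

\begin{proof}[Proof of Theorem \ref{thm2}]
By homogeneity we take $u$ normalized. In view of \eqref{cov}, the left-hand side of
\eqref{sta} is a fixed positive multiple of $E_k(u)^{1/p}-E(V)^{1/p}$. If
$E_k(u)>2E(V)$, this is bounded below by a constant, and \eqref{sta} holds because the
infimum is at most $1$. So let $E_k(u)\le2E(V)$. Then the left-hand side of \eqref{sta}
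is comparable to $\delta_k(u)$.

Let $v=\pm V_\lambda$. We test the equation in \eqref{V}, which $v$ also solves, with
$u-v$. Since $\|u\|_q=\|v\|_q$, we obtain the identity
\begin{align*}
 \int B_p(\nabla_ku,\nabla_kv)\,d\mu
 &=\delta_k(u)-pN\kappa^{p-1}\int|v|^{q-2}v\,(u-v)\,d\mu\\
 &=\delta_k(u)+\frac pqN\kappa^{p-1}\int B_q(u,v)\,d\mu .
\end{align*}
Together with \eqref{breg} and Proposition \ref{propH}, it shows that
\[
 \inf_{v=\pm V_\lambda}R(v)\le C\delta_k(u),\qquad\text{where}\quad
 R(v)=\int\big(|\nabla_ku|+|\nabla_kv|\big)^{p-2}|\nabla_k(u-v)|^2d\mu .
\]
If $p\ge2$, then $E_k(u-v)\le R(v)$. If $p<2$, H\"older's inequality gives
\[
 E_k(u-v)\le R(v)^{\frac p2}
 \Big(\int\big(|\nabla_ku|+|\nabla_kv|\big)^pd\mu\Big)^{1-\frac p2}\le CR(v)^{\frac p2}.
\]
In both cases $E_k(u-v)^{\max\{2,p\}/p}\le CR(v)$. As $E_k(u)\ge E(V)$, this proves
\eqref{sta}.

For the optimality we use test functions of the same two kinds as in \cite{FZ}. Fix a
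nonnegative nonradial $\phi\in C_c^\infty(\Cone)$ and let $u=V_\lambda+\varepsilon\phi$
with $0<\varepsilon<1$. Every radial $v$ satisfies
\[
 E_k(u-v)\ge\varepsilon^p\int\Big|\frac kr\nabla_\theta\phi\Big|^pd\mu,
\]
so the relative distance in \eqref{sta} is at least a fixed multiple of $\varepsilon$,
uniformly in $\lambda$. Take first $\lambda=1$. Neither $V$ nor $V'$ vanishes on the
support of $\phi$, so $E_k(u)^{1/p}/\|u\|_q$ is a smooth function of $\varepsilon$ near
$0$, and it is minimal at $0$. The left-hand side of \eqref{sta} is therefore
$O(\varepsilon^2)$. Next let $\lambda\to0$ with $\varepsilon$ fixed. Then $V_\lambda'\to0$
uniformly on the support of $\phi$, so $E_k(u)\to E(V)+\varepsilon^pE_k(\phi)$, while
$\|u\|_q\ge\|V\|_q$. For $\lambda=\lambda(\varepsilon)$ small, the left-hand side of
\eqref{sta} is therefore $O(\varepsilon^p)$. Hence \eqref{sta} fails for every exponent
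below $\max\{2,p\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $a_0=0$ and $b_0=b-a\in[0,1)$. The hypothesis of Theorem \ref{thm2} is then the
sharp Sobolev inequality \cite{Aub,Tal} if $b=a$, and the sharp Hardy-Sobolev inequality
\cite{Hor,GY} if $b>a$.
\end{proof}

\begin{remark}
This last input involves no stability statement and no classification of extremals. It
can also be recovered from what we have proved. For $a_0=0\le b_0$, Schwarz
symmetrization does not increase $\|\nabla U\|_{L^p}$ and does not decrease
$\||x|^{-b_0}U\|_{L^q}$. For radial functions, the sharp inequality follows by
approximation from \eqref{rad}, whose proof does not use \eqref{H}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
For fixed $b-a$, the number $k$ in \eqref{Nk} increases continuously from $0$ to $\infty$
as $a$ runs through $(-\infty,\frac{n-p}p)$. So there is $a_0<a$ with
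$k_0^2=\frac{N-1}{n-1}$. By \cite[Theorem 1.1]{FLZ}, this $a_0$ satisfies the hypothesis
of Theorem \ref{thm2}.
\end{proof}

\end{document}
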